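\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\vep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\title[The rate of mixing on codimension one attractors]{The rate of mixing of Gibbs measures\\ on codimension one attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

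\begin{document}

\begin{abstract}
Daltro and Varandas showed that a codimension one attractor with $C^{1+\alpha}$ strong stable foliation mixes exponentially for all Gibbs measures, unless it is jointly integrable. We study the value of the rate. Under the same hypotheses, a small rate is bounded on both sides by powers of the temporal distance. Above a sharp smoothness threshold for the foliation, and for all smooth dissipative attractors in dimension three, it is asymptotically equal to an explicit phase diffusion constant. In the jointly integrable case mixing is never exponential, and we compute the exact polynomial exponent. This case contains topologically mixing $C^\infty$ attractors in dimension three, which disproves a conjecture and answers a question of Daltro and Varandas.
\end{abstract}

\maketitle

\section{Introduction}

Every H\"older potential on a hyperbolic basic set has a unique equilibrium state, which is a Gibbs measure \cite{BR}. For a flow, the speed at which this measure mixes depends delicately on the time parametrization, and on horseshoes it can be arbitrarily slow \cite{Po,Ru}. Attractors contain their unstable manifolds and are expected to behave better. Daltro and Varandas \cite[Conjecture~2]{DV} proposed the following extension of the Bowen--Ruelle conjecture.

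\medskip
\noindent{\bf Conjecture:} \emph{On an attractor of an Axiom A flow, topological mixing implies exponential mixing of each equilibrium state.}
\medskip

The positive results descend from the work of Dolgopyat \cite{Do}, and rest on joint nonintegrability of the strong foliations. For the SRB measure and a smooth stable foliation see \cite{ABV,AM,BV,BW}. General Gibbs measures were treated by Stoyanov \cite{St} under regularity and nonintegrability conditions, by Tsujii and Zhang \cite{TZ} for smooth Anosov flows in dimension three, and by Wu \cite{Wu} for contact Anosov flows. Our starting point is \cite[Theorem~A]{DV}: if the unstable bundle of the attractor is one-dimensional, its stable bundle is $C^{1+\alpha}$, and the two are not jointly integrable, then every equilibrium state mixes exponentially.

These theorems say that the rate of mixing is positive, but do not give its size. Explicit estimates are known for generic roof functions, or under strong transversality conditions \cite{FW,NTW,Ts}. They control all but finitely many resonances, whereas the rate may be decided by one of the remaining ones. On the other hand, physicists attribute slow mixing to a nearly coherent phase on the attractor, and identify the width of the corresponding spectral line with the diffusion constant of this phase \cite{Fa}. For a single resonance and a fixed direction of perturbation, this is second order perturbation theory. To obtain the rate one must also exclude slower resonances at all other frequencies, in a regime where the constants in Dolgopyat's argument degenerate.

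We do this here, uniformly in the flow and in the Gibbs measure. The outcome is a formula for the rate as the minimum of a quadratic form on a lattice. We find the smoothness needed for this formula. We also treat the jointly integrable attractors, which are left out of \cite{DV}, and among them we find counterexamples to the conjecture above.

The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:geom} and~\ref{sec:transfer} introduce the Markov model and its transfer operators. The high frequency estimate is proved in Section~\ref{sec:cancel}, and the rates are computed in Section~\ref{sec:decay}. Section~\ref{sec:three} deals with dimension three, and Section~\ref{sec:ex} contains the examples.

\section{Statement of the main results}\label{sec:main}

Let $\Lambda$ be a hyperbolic attractor of a flow $(\Phi_t)$ on a compact Riemannian manifold, with $\dim E^u=1$. Given a real number $k>1$, we say that $\Lambda$ is \emph{of class $C^k$} if the flow and the strong stable foliation near $\Lambda$ are $C^k$. The setting of \cite{DV} is $k=1+\alpha$. Let $\mu_\phi$ be the equilibrium state of a H\"older potential $\phi$, and put
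\[
\rho_{A,B}(t)=\int A\,(B\circ\Phi_t)\,d\mu_\phi-\int A\,d\mu_\phi\int B\,d\mu_\phi .
\]
An observable is \emph{regular} if it is Lipschitz together with all its derivatives along the flow. The \emph{rate of mixing} is
\[
\gamma=\sup\{c\geqslant0:\ \rho_{A,B}(t)=O(e^{-ct})\text{ for all regular }A,B\}.
\]

Fix a Markov family of rectangles, and let $E$ be the set of edges of its transition graph. The flow is coded by a suspension with roof $r$ over a shift $T$, and $\mu_\phi$ by a Gibbs measure $\mu$. For a real H\"older function $f$ on the shift write $\bar f=\int f\,d\mu$ and $\sigma(f)^2=\lim\frac1n\operatorname{Var}_\mu(S_nf)$, where $S_nf$ is the Birkhoff sum. Let $H$ be the quotient of $\R^E$ by coboundaries, let $H_\Z$ be the lattice of integer classes, and let $m=\dim H\geqslant2$. Viewing $\psi\in\R^E$ as a function of the current edge, define
\[
Q(\psi)=\frac1{\bar r}\,\sigma\Big(\psi-\frac{\bar\psi}{\bar r}\,r\Big)^2,
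\qquad
\cD=2\pi^2\inf_{\psi\in H_\Z\setminus\{0\}}Q(\psi).
\]
Think of a phase which makes $\psi(e)$ turns at each transition $e$. Then $Q(\psi)$ is the variance per unit time of its number of turns, and we call $\cD$ the \emph{phase diffusion constant}. Finally, let $\vep$ be the largest temporal distance of a quadrilateral in a rectangle (Subsection~\ref{sub:temporal}). It vanishes exactly when the strong foliations are jointly integrable.

Our estimates are uniform over \emph{bounded families}: sets of pairs (attractor, equilibrium state) with the same graph and the same constants in the bounds (H1)--(H3) of Subsection~\ref{sub:model}. These bounds involve no nonintegrability, and every single pair satisfies them. One of the constants is an exponent $d\geqslant1$ such that unstable cylinders of length $\ell$ have measure at least $c\ell^d$. For SRB measures $d=1$. Put
\[
\kappa=\frac dk\quad\text{if }d\leqslant k,
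\qquad
\kappa=\frac{d-1}{k-1}\quad\text{if }d>k .
\]

\begin{maintheorem}\label{thm:A}
Consider a bounded family of class $C^k$, $k>1$, and let $\eta>0$. There are $\vep_0,c,C>0$ such that $\gamma\geqslant c$ and $c\leqslant\cD\leqslant C$ when $\vep\geqslant\vep_0$, and such that the following holds when $0<\vep<\vep_0$.
\begin{enumerate}
\item Both $\gamma$ and $\cD$ lie between $c\,\vep^{2+\kappa+\eta}$ and $C\vep^{2/m-\eta}$.
\item If $\min\{\gamma,\cD\}\leqslant\vep^{\kappa+\eta}$, then
\begin{equation}\label{eq:main}
|\gamma-\cD|\leqslant C\,\cD^{1+c}.
\end{equation}
\item If $k>md/2$, then \eqref{eq:main} holds without the condition in \textup{(2)}. Hence $\min\{1,\gamma\}$ is comparable to $\cD$ on the whole family, and $\gamma/\cD\to1$ as either of them tends to zero.
\end{enumerate}
\end{maintheorem}

The positivity of $\gamma$ recovers the exponential mixing in \cite[Theorem~A]{DV}. In dimension three, smoothness of the flow can replace smoothness of the foliation.

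\begin{maintheorem}\label{thm:B}
Let $X$ be a vector field on a three-manifold, with a hyperbolic attractor on which $\|D\Phi_t|_{E^s}\|\,\|D\Phi_t|_{E^u}\|<1$ pointwise for some $t>0$. Take a $C^\infty$-bounded set of vector fields in a small $C^1$-neighbourhood of $X$, and a bounded set of H\"older potentials. Then the conclusions of Theorem~\ref{thm:A}\textup{(3)} hold for this family.
\end{maintheorem}

Theorem~\ref{thm:A} holds, with the same proof, for suspension semiflows over piecewise expanding Markov interval maps. For circle maps it takes a simple form. The assumption $\kappa<2$ below holds for SRB measures whenever $k>1$.

\begin{maincorollary}\label{cor:C}
Consider a bounded family of semiflows over orientation preserving $C^k$ expanding circle maps, with $C^k$ roofs on the circle. If $\kappa<2$, then
\[
\gamma=(1+o(1))\,\frac{2\pi^2\sigma(r)^2}{\bar r^{\,3}}\qquad\text{as }\sigma(r)\to0 .
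\]
\end{maincorollary}

Now suppose that $\vep=0$. Then $r$ is cohomologous to a class $a\in H$, and by \cite{Bo72} the attractor is topologically mixing if and only if $\R a\cap H_\Z=\{0\}$. Let $\nu\in[\frac1{m-1},\infty]$ be the supremum of the numbers $\nu'$ such that $\dist(\psi,\R a)\leqslant|\psi|^{-\nu'}$ for infinitely many $\psi\in H_\Z$.

\begin{maintheorem}\label{thm:D}
Let $\Lambda$ be of class $C^{1+\alpha}$, jointly integrable and topologically mixing. For every equilibrium state we have $\gamma=0$ and, for $0<\beta\leqslant1$,
\[
\limsup_{t\to\infty}\frac1{\log t}\log\sup_{\|A\|_{C^\beta},\|B\|_{C^\beta}\leqslant1}|\rho_{A,B}(t)|=-\frac\beta\nu .
\]
\end{maintheorem}

The Problem in \cite[Section~2]{DV} asks whether this case is empty in dimension three. It is not.

\begin{maincorollary}\label{cor:E}
For every $\nu\in[1,\infty]$ there is a $C^\infty$ Axiom A flow on a closed three-manifold with a topologically mixing, jointly integrable attractor of class $C^\infty$ and exponent $\nu$. None of its equilibrium states mixes exponentially.
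\end{maincorollary}

The last result shows that the threshold and the lower bound in Theorem~\ref{thm:A} are sharp for semiflows.

\begin{maintheorem}\label{thm:F}
Let $m\geqslant2$, $d\geqslant1$ and $k>1$. There are bounded sequences of $C^k$ semiflows with these parameters and $0<\vep\to0$ such that:
\begin{enumerate}
\item $\gamma\leqslant C\vep^{2+\kappa}$, if $d\leqslant k$;
\item $\gamma/\cD\to0$, if $k<md/2$.
\end{enumerate}
\end{maintheorem}

We do not know whether Theorem~\ref{thm:B} holds in higher dimensions or without dissipation. The attractors of Corollary~\ref{cor:E} are not Anosov, so they do not bear on the Bowen--Ruelle conjecture itself.

\subsection*{Comments on the proofs}
The frequencies $b$ are divided slightly below $1/\vep$. At low frequencies the slow resonances are indexed by $H_\Z$. To locate them we need an expansion of the pressure whose error is small compared with the variance, which can be far smaller than any fixed power of the H\"older norm (Lemma~\ref{lem:pressure}).

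At high frequencies we use Dolgopyat's idea of contraction in $L^2$ \cite{Do}, on partitions into cylinders of comparable length as in \cite{DV}. We replace the usual pair of inverse branches by an average over all pairs. The gap is then governed by the \emph{probability} of seeing nonintegrability, while the size of the nonintegrability costs only a logarithm. This probability is at least about $\vep^\kappa$. Since $\cD$ is at most about $\vep^{2/m}$, the low frequencies decide the rate when $\kappa<2/m$.

\section{Geometric aspects of the attractor}\label{sec:geom}

\subsection{The Markov model}\label{sub:model}
We use Bowen's Markov families \cite{Bo73,BR} in the same way as \cite{Do,DV}. The rectangle at a vertex $i$ is a union of pieces of strong stable leaves, indexed by an unstable arc $I_i\cong[0,1]$. The graph is strongly connected and aperiodic. An edge $e$ from $i$ to $j$ carries an inverse branch $h_e:I_j\to I_i$ and a return time $r_e:I_j\to(0,\infty)$, both $C^k$. The images of the branches tile $I_i$.

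For an admissible word $w=e_1\cdots e_n$ of length $|w|=n$, let $h_w=h_{e_1}\circ\dots\circ h_{e_n}$, let $I_w$ be its image, and let $r_w=\sum_jr_{e_j}\circ h_{e_{j+1}\cdots e_n}$. The corresponding cylinder of the one-sided shift $\Sigma^+$ is $[w]$, and a vertex counts as a word of length zero. We use the same letter for $x\in\Sigma^+$ and for the point it codes, so that $r(ex)=r_e(x)$. A two-sided sequence $z=(\om,x)$ consists of a past $\om$ and a future $x$. The coding map $\varpi$ satisfies $\Phi_{r(x)}\varpi z=\varpi Tz$, and $\mu_\phi$ is the image of $\bar r^{-1}\mu\times dt$. The \emph{box} of $e$ is $\{\Phi_t\varpi z:x\in[e],\ 0\leqslant t\leqslant r(x)\}$. On its interior, $t$ and the point coded by $x$ are Lipschitz functions.

Let $\PP_x$ be the law of the past given the future $x$, and let $p_w(x)$ be the probability that this past ends with $w$. A family is \emph{bounded} if there are $C_0>1$, $\lambda<1$ and $d\geqslant1$ with the following properties.
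\begin{itemize}
\item[(H1)] $\|h_e\|_{C^k},\|r_e\|_{C^k}\leqslant C_0$; \ $|h_e'|,r_e\geqslant1/C_0$; \ and $|h_w'|\leqslant C_0\lambda^{|w|}$.
\item[(H2)] $p_e\geqslant1/C_0$; \ $\log p_e$ varies by at most $C_0\lambda^{|w|}$ on $[w]$; \ and $\mu[w]\geqslant|I_w|^d/C_0$.
\item[(H3)] $(t,p)\mapsto\Phi_tp$ is $C_0$-Lipschitz for $|t|\leqslant1$; \ $\dist(\varpi z,\varpi z')\leqslant C_0\lambda^n$ if $z,z'$ agree on $[-n,n]$; \ and some box contains a ball of $\Lambda$ of radius $1/C_0$.
\end{itemize}
For semiflows we omit (H3), and Lipschitz means Lipschitz on each box. Below, $c$ and $C$ denote positive constants which depend only on the family and on auxiliary exponents such as $\eta$.

By bounded distortion, $|h_w'|\asymp|I_w|$ and $\|h_w'\|_{C^{k-1}}\leqslant C|I_w|$. Also $d\PP_x/d\PP_{x'}=e^{O(\lambda^{|w|})}$ for $x,x'\in[w]$. A subinterval occupying a fixed proportion of $I_v$ contains a cylinder $vv'$ with $|v'|$ bounded, so it carries a fixed proportion of $\mu[v]$. Finally, any collection of disjoint cylinders in $[i]$ satisfies
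\begin{equation}\label{eq:kappa}
\sum\mu[v]\geqslant c\sum|I_v|^d\geqslant c\Big(\sum|I_v|^k\Big)^{\kappa}.
\end{equation}
For $d\leqslant k$ this is subadditivity of $t^{d/k}$. For $d>k$ it follows from H\"older's inequality and $\sum|I_v|\leqslant1$.

\subsection{Temporal distance}\label{sub:temporal}
For a past $\om$ ending at $i$, let $R_\om=\lim(r_w-r_w(0))$, where $w$ runs through the suffixes of $\om$. Then $\|R_\om\|_{C^k(I_i)}\leqslant C$, $\|R_\om'-r_w'\|_\infty\leqslant C\lambda^{|w|}$ for each suffix $w$, and $R_{\om v}-r_v-R_\om\circ h_v$ is constant. For two pasts ending at the same vertex put $\Delta_{\om\om'}=R_\om-R_{\om'}$. Thus
\begin{equation}\label{eq:inv}
\Delta_{\om v,\om'v}=\Delta_{\om\om'}\circ h_v+\text{const}.
\end{equation}
The points $\Phi_{-R_\om(x)}\varpi(\om,x)$ form a strong unstable arc. So the increments of $\Delta_{\om\om'}$ are the temporal distances, and
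\[
\vep=\sup_{\om,\om'}\osc\Delta_{\om\om'} .
\]
Joint integrability gives $\vep=0$. Conversely, suppose $\vep=0$, and let $p,q\in\Lambda$ lie on a local strong stable leaf. If $p$ has a dense forward orbit, the pair eventually enters the interior of a box, so the derivative of the temporal distance along $E^u$ vanishes at $(p,q)$. By continuity it vanishes at all pairs, which is joint integrability.

Choose a past $\om_i$ for each vertex and let $U=R_{\om_i}$ on $I_i$. For an edge $e$ from $i$ to $j$, the function $r_e+U\circ h_e-U$ differs from $g_e:=\Delta_{\om_ie,\om_j}$ by a constant $a_e$. Hence
\begin{equation}\label{eq:gauge}
r+U-U\circ T=a+g,\qquad a\in\R^E,\quad|g|\leqslant\vep,\quad|g_e'|\leqslant C .
\end{equation}
Adding to $r$ a coboundary or an element of $\R^E$ does not change $\Delta$. So $\vep=0$ if and only if $r$ is cohomologous to an element of $\R^E$. Since $\sigma(f)=0$ only when $f$ is cohomologous to a constant \cite[Proposition~4.12]{PP}, the form $Q$ is positive definite on $H$ if $\vep>0$, and has kernel $\R a$ if $\vep=0$.

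\section{Transfer operators}\label{sec:transfer}

Fix $\vartheta\in(\lambda,1)$, and let $\|\cdot\|_\vartheta$ be the usual norm on functions whose $n$-th variation is $O(\vartheta^n)$. Put
\[
\cL u(x)=\sum_ep_e(x)u(ex),\qquad\cL_fu=\cL(e^fu).
\]
The operator $\cL$ is the adjoint of $u\mapsto u\circ T$ on $L^2(\mu)$. We use two facts from \cite[Chapters~2 and~4]{PP}. First, for complex $f$ with $\|f\|_\vartheta$ small, $\cL_f$ has a simple eigenvalue $e^{P(f)}$ near $1$, and $\cL_f^n$ is $e^{nP(f)}$ times its eigenprojection plus $O(e^{-cn})$. The eigendata are analytic in $f$, and at $f=0$ the projection is $u\mapsto\bar u$. Second, for $a'\in\R^E$ the spectral radius of $\cL_{ia'}$ is less than $1$, unless the class of $a'$ lies in $2\pi H_\Z+\R\mathbf 1$.

The weights allowed by (H2) form a compact set for $\|\cdot\|_\vartheta$, so these facts hold uniformly. For the same reason,
\begin{equation}\label{eq:norm}
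|\psi|\asymp|\bar\psi|+\sigma(\psi)\qquad\text{for }\psi\in H .
\end{equation}

\subsection{An expansion of the pressure}
Extend the asymptotic covariance to a complex bilinear form $\langle\cdot,\cdot\rangle$, and put $\sigma(f)^2=\sigma(\Re f)^2+\sigma(\Im f)^2$.

\begin{lemma}\label{lem:pressure}
If $\|f\|_\vartheta$ is small, then $P(f)=\bar f+\frac12\langle f,f\rangle+O(\sigma(f)^{2+c})$.
\end{lemma}

\begin{proof}
By the usual martingale reduction, we may subtract a constant and a coboundary and assume $\cL f=0$. This changes $\|f\|_\vartheta$ by at most a bounded factor. Now $\sigma:=\sigma(f)=\|f\|_2$ and $\langle f,f\rangle=\int f^2d\mu$. We may suppose that $\sigma$ is small and positive. Averaging over cylinders of length $n$ gives $\|f\|_\infty\leqslant C^n\sigma+C\vartheta^n$, so $\|f\|_\infty\leqslant C\sigma^{2\tau}$ for some $\tau\in(0,\frac12]$.

Write the leading eigenfunction as $u=1+u_1$, with $\bar u_1=0$ and $\|u_1\|_\vartheta\leqslant C$. Then
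\begin{equation}\label{eq:eig}
e^{P(f)}=\int e^fu\,d\mu=1+\tfrac12\langle f,f\rangle+O(\sigma^{2+2\tau}+\sigma\|u_1\|_2).
\end{equation}
The eigenvalue equation and $\cL f=0$ give
\[
(1-\cL)u_1=(1-e^{P(f)})u+\cL(e^f-1-f)+\cL((e^f-1)u_1),
\]
whose $L^2$ norm is at most $C\sigma^{2\tau}(\sigma+\|u_1\|_2)$. By telescoping,
\[
\|u_1\|_2\leqslant n\|(1-\cL)u_1\|_2+Ce^{-cn}.
\]
Taking for $n$ a large multiple of $\log(1/\sigma)$, we get $\|u_1\|_2\leqslant C\sigma^{1+\tau}$. Insert this in \eqref{eq:eig}.
\end{proof}

\subsection{Laplace transforms of correlations}
Let $A,B$ have $C^\beta$ norm at most $1$, and take $\vartheta\geqslant\lambda^\beta$. For $|\Re s|\leqslant1$ the function $A_s(z)=\int_0^{r(x)}e^{st}A(\Phi_t\varpi z)\,dt$ has bounded two-sided norm $\|A_s\|_\vartheta$, by (H3). Splitting orbits at their returns gives Pollicott's formula \cite{Po} for the Laplace transform: for $\Re s>0$,
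\begin{equation}\label{eq:laplace}
\widehat\rho_{A,B}(s)=\mathcal E(s)-\frac{\mu_\phi(A)\mu_\phi(B)}s+\frac1{\bar r}\sum_{n\geqslant1}J_n(-sr;A_s,B_{-s}).
\end{equation}
Here $\mathcal E$ is entire and bounded for $|\Re s|\leqslant1$, and
\[
J_n(f;V,W)=\int V\,e^{S_nf}\,(W\circ T^n)\,d\mu .
\]

\begin{lemma}\label{lem:two}
Let $V,W$ be two-sided functions of norm at most $1$, let $f$ be one-sided, and put $V^+(x)=\int V(\om,x)\,d\PP_x(\om)$. Then $\|V^+\|_\vartheta\leqslant C$, and:
\begin{enumerate}
\item $|J_n|\leqslant Ce^{n\|\Re f\|_\infty}\big(\|\cL_f^{\lceil n/2\rceil}V^+\|_2+\vartheta^{n/2}\big)$;
\item if $\|f\|_\vartheta$ is small, $J_n=e^{nP(f)}\mathcal B_f(V,W)+O(e^{-cn})$, where $\mathcal B_f$ is a bounded bilinear form, analytic in $f$, with $\mathcal B_0(V,W)=\mu(V)\mu(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $V^+$ follows from the bound on $d\PP_x/d\PP_{x'}$. Choose $W_j$ depending only on the coordinates $\geqslant-j$, with $|W-W_j|\leqslant C\vartheta^j$. For $j=\lfloor n/2\rfloor$,
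\[
J_n=\int(\cL_f^{n-j}V^+)\,e^{S_jf}\,(W_j\circ T^j)\,d\mu+O(e^{n\|\Re f\|_\infty}\vartheta^j).
\]
This gives (1). For (2), replace $\cL_f^{n-j}V^+$ by its leading term $e^{(n-j)P(f)}u$. Since $u$ is an eigenfunction, the numbers $K_j=e^{-jP(f)}\int u\,e^{S_jf}(W_j\circ T^j)\,d\mu$ satisfy
\[
K_j-K_{j-1}=e^{-jP(f)}\int u\,e^{S_jf}\,(W_j-W_{j-1})\circ T^j\,d\mu .
\]
They converge exponentially fast, and their limit is $\mathcal B_f(V,W)$.
\end{proof}

\section{Nonintegrability and cancellations}\label{sec:cancel}

\subsection{The probability of nonintegrability}
We measure the cancellation of a real phase $F$ on a cylinder by
\[
\cS_v(F)=1-\frac1{\mu[v]}\Big|\int_{[v]}e^{iF}d\mu\Big|
=\min_{\zeta\in\R}\frac1{\mu[v]}\int_{[v]}\big(1-\cos(F-\zeta)\big)\,d\mu .
\]

\begin{lemma}\label{lem:mono}
If $t\leqslant|F'|\leqslant Kt$ on $I_v$, then $\cS_v(F)\geqslant c_K\min\{1,t|I_v|\}^2$.
\end{lemma}

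\begin{proof}
Suppose first that $Kt|I_v|\leqslant1$. Given $\zeta$, on one of the two outer thirds of $I_v$ the function $F-\zeta$ stays at distance at least $t|I_v|/6$ from $2\pi\Z$. That third carries a fixed proportion of $\mu[v]$. If $Kt|I_v|>1$, apply this to the maximal subcylinders $v'$ with $Kt|I_{v'}|\leqslant1$. They partition $[v]$ and satisfy $t|I_{v'}|\geqslant c_K$.
\end{proof}

\begin{lemma}\label{lem:remez}
Let $\|F\|_{C^k(I_i)}\leqslant C$ and $\osc F\geqslant\delta>0$. Then, for all real $b$,
\[
\mu\{|F'|\geqslant c\delta\}\geqslant c\,\delta^\kappa
\qquad\text{and}\qquad
\cS_i(bF)\geqslant c\min\{1,|b|\delta\}^2\delta^\kappa .
\]
\end{lemma}

\begin{proof}
Normalize so that $\|F\|_{C^k}<1$. Let $\mathcal V$ consist of the maximal cylinders $v$ with $\sup_{I_v}|F'|\geqslant|I_v|^{k-1}$. They cover $\{F'\neq0\}$, and maximality gives $|F'|\leqslant C|I_v|^{k-1}$ on $I_v$. After rescaling $I_v$ to unit length, $F'/|I_v|^{k-1}$ has supremum in $[1,C]$ and bounded seminorm of order $k-1$. By interpolation it is bounded in $C^{k-1}$. Hence $v$ has a subcylinder $\tilde v$, with $|\tilde v|-|v|$ bounded, on which $|F'|\asymp|I_v|^{k-1}$. Moreover, for every Borel set $Y\subset F(I_i)$,
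\begin{equation}\label{eq:cover}
|Y|\leqslant\int_{F^{-1}Y}|F'|\,dx\leqslant C\sum_{v\in\mathcal V,\ F(I_v)\cap Y\neq\emptyset}|I_v|^k .
\end{equation}

Take $Y=F(I_i)$. The cylinders with $|I_v|^{k-1}<c\delta$ contribute at most $c\delta$ to the sum. For small $c$, the others therefore contribute at least a fixed multiple of $\delta$. Applying \eqref{eq:kappa} to their subcylinders $\tilde v$ proves the first claim.

For the second, fix $\zeta$ and put $\tau=\min\{1,|b|\delta\}$. The set $Y$ of $y\in F(I_i)$ with $\dist(by-\zeta,2\pi\Z)\geqslant\tau/10$ has length at least $\delta/2$. Each $v$ in \eqref{eq:cover} satisfies
\[
\int_{[v]}\big(1-\cos(bF-\zeta)\big)\,d\mu\geqslant c\tau^2\mu[v].
\]
This is clear if $bF$ varies by at most $\tau/20$ on $I_v$. Otherwise $|b||I_v|^k\geqslant c\tau$, and Lemma~\ref{lem:mono} applies on $\tilde v$. Sum over $v$, using \eqref{eq:kappa} and \eqref{eq:cover}.
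\end{proof}

\begin{lemma}\label{lem:spread}
Given $\eta>0$ there are $L,\vep_0>0$ with the following property. Let $0<\delta\leqslant\min\{\vep,\vep_0\}$ and $b\in\R$. The inequality
\begin{equation}\label{eq:spread}
\int\cS_v(b\Delta_{\om\om'})\,d\PP_x(\om')\geqslant\min\{1,|b|\delta\}^2\,\delta^{\kappa+\eta}
\end{equation}
holds for all $x\in[v]$ and all pasts $\om$ of $x$ in each of these cases:
\begin{enumerate}
\item $v$ is a suitably chosen vertex;
\item $v$ is any word with $|I_v|\leqslant\delta^L$ and $|b||I_v|\geqslant\delta^{-L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\beta>0$, and let $M\geqslant\vep$ be the supremum of the H\"older seminorms $|\Delta_{\om\om'}|_\beta$. Choose pasts $\om^1,\om^2$, ending at a vertex $i$, with $|\Delta_{\om^1\om^2}|_\beta\geqslant M/2$. For any $\om$ ending at $i$, one of them has $|\Delta_{\om\om^j}|_\beta\geqslant M/4$. By \eqref{eq:inv}, if $\om'$ shares its last $n$ letters with $\om^j$, then $|\Delta_{\om'\om^j}|_\beta\leqslant(C_0\lambda^n)^\beta M$. This is at most $M/8$ for a bounded $n$. Since $|F|_\beta\leqslant\|F'\|_\infty^\beta(\osc F)^{1-\beta}$, we obtain
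\begin{equation}\label{eq:pasts}
\PP_x\{\om':\osc\Delta_{\om\om'}\geqslant\delta_1\}\geqslant c,
\qquad\delta_1=c\,\delta^{1/(1-\beta)},
\end{equation}
for all $x\in[i]$. Lemma~\ref{lem:remez} now gives (1), if $\beta$ and then $\vep_0$ are small.

For (2), consider
\[
\Psi(x)=\iint\min\{1,\delta^{-2}|\Delta'_{\om\om'}(x)|\}\,d\PP_x(\om)\,d\PP_x(\om').
\]
The measures $\PP_x$, $x\in[i]$, are uniformly equivalent. So \eqref{eq:pasts} and Lemma~\ref{lem:remez} give $\int\Psi\,d\mu\geqslant c\delta_1^\kappa$. For a fixed exponent, the H\"older norm of $\Psi$ is $O(\delta^{-2})$. Hence $\cL^n\Psi\geqslant c\delta_1^\kappa$ everywhere, for some $n\leqslant C\log(1/\delta)$. Words of this length have $|h_w'|\geqslant\delta^{L_0}$, with $L_0$ bounded.

Fix $x$ and $\om$, and put $D(\om')=\min\{1,\delta^{-2-L_0}|\Delta'_{\om\om'}(x)|\}$. By \eqref{eq:inv} and the triangle inequality,
\[
\min\{1,\delta^{-2}|\Delta'_{\om'\om''}(wx)|\}\leqslant D(\om'w)+D(\om''w).
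\]
Integrate in $\om',\om''$ against $\PP_{wx}$, and sum over $|w|=n$ with weights $p_w(x)$. This gives $2\int D\,d\PP_x\geqslant\cL^n\Psi(x)\geqslant c\delta_1^\kappa$. So, for a bounded $L_1$, we have $|\Delta'_{\om\om'}(x)|\geqslant\delta^{L_1}$ with probability at least $c\delta_1^\kappa$. If $L$ is large, $\Delta'_{\om\om'}$ varies by less than $\delta^{L_1}/2$ on $I_v$, and $|b||I_v|\delta^{L_1}\geqslant1$. For these $\om'$, Lemma~\ref{lem:mono} gives $\cS_v(b\Delta_{\om\om'})\geqslant c$.
\end{proof}

\subsection{Contraction of the $L^2$-norm}

\begin{proposition}\label{prop:high}
Given $\eta>0$ there are $\vep_0,C>0$ with the following property. Let $0<\delta\leqslant\min\{\vep,\vep_0\}$, and let $s\in\mathbb C$ have imaginary part $b$, with
\[
|b|\geqslant\delta,\qquad|\Re s|\leqslant\Pi:=\min\{1,|b|\delta\}^2\delta^{\kappa+\eta}.
\]
Then, for every $a'\in\R^E$, the operator $\cM=\cL_{-sr+ia'}$ satisfies
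\[
\|\cM^ju\|_2\leqslant Ce^{-\Pi j}\|u\|_\vartheta\qquad\text{for all }j\geqslant0 .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $\eta/2$, so that the right side of \eqref{eq:spread} is $\Pi_1=\delta^{-\eta/2}\Pi$. Put $R=\delta^{-3L}$. Let $\ell=1$ if $|b|\leqslant R$, and $\ell=\delta^{-2L}/|b|$ otherwise. In both cases $|b|\ell\leqslant R$. Call \emph{windows} the maximal cylinders $v$ with $|I_v|\leqslant\ell$. They partition $\Sigma^+$ and have $|I_v|\asymp\ell$. If $\ell<1$, every window satisfies \eqref{eq:spread}. If $\ell=1$, the windows are the vertices and at least one of them does.

Define $u^*$ on a window $v$ as the least constant $K$ such that, for all $j\geqslant0$, $u$ varies by at most $K\vartheta^j$ on subcylinders of length $|v|+j$. Take $n=\lceil L'\log(1/\delta)\rceil$, and let $\xi=e^{-cn}$ bound the exponentially small errors below. As $\Pi_1$ is at least a fixed power of $\delta$, we can choose $L'$ so that $R\sqrt\xi\leqslant\delta\Pi_1$. Note that $n\Pi=o(\Pi_1)$ as $\delta\to0$.

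If $v$ is a window and $|w|=n$, then $|I_{wv}|\leqslant C\lambda^n\ell$. So $wv$ extends a window by at least $cn$ letters, and for $x,x'\in[v]$ sharing $|v|+j$ letters,
\begin{equation}\label{eq:flat}
|u(wx)-u(wx')|\leqslant\xi\vartheta^ju^*(wx).
\end{equation}
The values of $p_we^{-sr_w}$ at two such points differ by at most $CR\vartheta^jp_w(x)$. Therefore $(\cM^nu)^*\leqslant CR\,\cL^n(|u|+\xi u^*)$, and
\begin{equation}\label{eq:LY}
\|(\cM^nu)^*\|_2\leqslant CR\,(\|u\|_2+\xi\|u^*\|_2).
\end{equation}

We claim that
\begin{equation}\label{eq:L2}
\|\cM^nu\|_2\leqslant(1-c\Pi_1)\|u\|_2+C\xi\|u^*\|_2 .
\end{equation}
Replacing $s$ by $ib$ costs $Cn\Pi\|u\|_2$, which is negligible, so assume $s=ib$. On each $[wv]$ replace $u$ by its value at one point. By \eqref{eq:flat}, the resulting function $\tilde u$ satisfies $\|u-\tilde u\|_2\leqslant\xi\|u^*\|_2$. Fix a window $v$, and let $u_w$ be the value of $\tilde u$ on $[wv]$. Since $p_wp_{w'}$ is constant on $[v]$ up to a bounded factor,
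\[
\Big|\int_{[v]}p_wp_{w'}e^{-ib(r_w-r_{w'})}d\mu\Big|
\leqslant\big(1-c\,\cS_v(br_w-br_{w'})\big)\int_{[v]}p_wp_{w'}\,d\mu .
\]
If $\om,\om'$ end with $w,w'$, then $\cS_v(br_w-br_{w'})$ differs from $\cS_v(b\Delta_{\om\om'})$ by at most $CR\xi$. Expand $|\cM^n\tilde u|^2$ and use $2|u_wu_{w'}|\leqslant|u_w|^2+|u_{w'}|^2$. The phases from $a'$ are constant in each term and drop out. On a window satisfying \eqref{eq:spread} we obtain
\[
\int_{[v]}|\cM^n\tilde u|^2d\mu\leqslant(1-c\Pi_1)\int_{[v]}\cL^n|\tilde u|^2\,d\mu .
\]
On any other window this holds with the factor $1$. Summing proves \eqref{eq:L2} when $\ell<1$. When $\ell=1$ we use in addition that, for each vertex $i$,
\[
\int_{[i]}\cL^n|\tilde u|^2d\mu\geqslant\mu[i]\,\|\tilde u\|_2^2-C\xi^2\|\tilde u\|_\vartheta^2,
\qquad\|\tilde u\|_\vartheta\leqslant C(\|u\|_2+\|u^*\|_2).
\]

By \eqref{eq:LY} and \eqref{eq:L2}, $\cM^n$ contracts the norm $\|u\|_2+\sqrt\xi\,\|u^*\|_2$ by a factor $1-c\Pi_1\leqslant e^{-\Pi n}$. This norm is at most $C\|u\|_\vartheta$. Since $\|\cM^j\|_{L^2}\leqslant2$ for $j\leqslant n$, the proposition follows.
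\end{proof}

By \eqref{eq:laplace} and Lemma~\ref{lem:two}(1), it follows that
\begin{equation}\label{eq:high}
\widehat\rho_{A,B}\text{ is holomorphic and }O(1/\Pi)\text{ where }|b|\geqslant\delta\text{ and }|\Re s|\leqslant c\Pi .
\end{equation}

\section{Decay of correlations}\label{sec:decay}

\subsection{The slow resonances}
Fix a small $\eta>0$, and take $\vartheta$ so close to $1$ that \eqref{eq:gauge} gives $\|g\|_\vartheta\leqslant C\vep^{1-\eta/2}$. For $\psi\in H_\Z$ let $b_\psi=2\pi\bar\psi/\bar r$. By \eqref{eq:norm},
\begin{equation}\label{eq:size}
|\psi|\asymp|b_\psi|+Q(\psi)^{1/2}.
\end{equation}
The function $2\pi\psi-b_\psi r$ has mean zero. It is cohomologous to $f_\psi=a'-b_\psi g$, where $a'\in\R^E$ is the shortest representative of the class $2\pi\psi-b_\psi a$. Applying \eqref{eq:norm} to $a'$, we get
\begin{equation}\label{eq:fpsi}
\sigma(f_\psi)^2=4\pi^2\bar r\,Q(\psi),\qquad
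|a'|+\|f_\psi\|_\vartheta\leqslant C\big(Q(\psi)^{1/2}+|b_\psi|\vep^{1-\eta/2}\big).
\end{equation}
Call $\psi$ \emph{coherent} if $Q(\psi)\leqslant q_0$ and $\vep^{1-\eta}|b_\psi|\leqslant2$, with $q_0$ as follows.

\begin{proposition}\label{prop:low}
There are $q_0,z_0,z_1,\vep_0>0$ such that, if $0\leqslant\vep<\vep_0$, each coherent $\psi\neq0$ determines a number
\[
s_\psi=ib_\psi-2\pi^2Q(\psi)+O(Q(\psi)^{1+c}),
\]
and these numbers have the following properties.
\begin{enumerate}
\item If $\|A\|_{C^\beta},\|B\|_{C^\beta}\leqslant1$, then $\widehat\rho_{A,B}$ extends meromorphically to the region $|\Re s|<z_1$, $\vep^{1-\eta}|\Im s|<1$, where
\[
|\widehat\rho_{A,B}(s)|\leqslant C(1+|s|)^2\Big(1+\sup_\psi|s-s_\psi|^{-1}\Big).
\]
\item For each coherent $\psi\neq0$ there are regular $A,B$, bounded by $1$, such that $|\widehat\rho_{A,B}(s)|\geqslant c|s-s_\psi|^{-1}-C$ for $|s-ib_\psi|<z_0$. For a fixed flow their Lipschitz constants are $O(|\psi|)$.
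\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be coherent, possibly zero, and let $s=ib_\psi+z$. Since $\psi$ is integral, \eqref{eq:gauge} gives
\[
e^{-sr}=e^{f}\,\frac G{G\circ T},\qquad f=if_\psi-zr,
\]
where $G$ is $e^{ib_\psi U}$ times a unimodular constant on each $I_i$. Choose $z_0$ small, and then $q_0,\vep_0$ much smaller. By \eqref{eq:fpsi}, Lemma~\ref{lem:two}(2) applies for $|z|\leqslant2z_0$. The sum in \eqref{eq:laplace} therefore equals
\begin{equation}\label{eq:pole}
\frac{\mathcal B_f(V,W)}{1-e^{P(f)}},\qquad V=GA_s,\quad W=B_{-s}/G,
\end{equation}
plus a holomorphic function of size $O(\|V\|_\vartheta\|W\|_\vartheta)$. Both norms are $O(1+|s|)$.

By Lemma~\ref{lem:pressure}, $P(f)=-z\bar r+O(|z|^2+Q(\psi))$. By Rouch\'e's theorem $P(f)$ has exactly one zero $z_\psi$ in the disc, $z_\psi=O(Q(\psi))$, and $|1-e^{P(f)}|\asymp|z-z_\psi|$ for $|z|\leqslant z_0$. The same lemma then gives
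\[
z_\psi\bar r=-\tfrac12\sigma(f_\psi)^2+O(Q(\psi)^{1+c}).
\]
Put $s_\psi=ib_\psi+z_\psi$. For $\psi=0$ the pole is at $0$, and it cancels the second term of \eqref{eq:laplace}. This case does not need $\vep$ to be small.

To finish (1), let $\vep^{1-\eta}|b|<1$ and consider the point $ba$ in the torus $H/2\pi H_\Z$. Fix $q_2\ll q_1\ll\sqrt{q_0}$, and note that $\|bg\|_\vartheta\leqslant C\vep^{\eta/2}$. There are three cases.
\begin{itemize}
\item If $ba$ is within $q_1$ of some $2\pi\psi$, then $2\pi\psi-br$ has small mean and variance. So $\psi$ is coherent and $|b-b_\psi|<z_0/2$. This case was just treated.
\item Otherwise, suppose $ba$ is within $q_2$ of a constant $\zeta\mathbf 1$ in the torus. Then $|e^{i\zeta}-1|\geqslant cq_1$. Near $ib$ we obtain \eqref{eq:pole} with denominator $1-e^{P(f)-i\zeta}$, where $\|f\|_\vartheta\ll q_1$. This denominator is bounded away from zero.
\item In the remaining case the powers of $\cL_{-iba}$ decay exponentially, uniformly by compactness. This persists under small perturbations of the weight. After conjugating by $e^{ibU}$, Lemma~\ref{lem:two}(1) bounds the series in \eqref{eq:laplace} near $ib$.
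\end{itemize}
This proves (1), for $z_1$ and $\vep_0$ small.

For (2), (H3) provides a regular function $0\leqslant\chi\leqslant1$, supported in the interior of a box, with bounded Lipschitz constant and $\mu_\phi(\chi)\geqslant c$. In the coordinates of that box put
\[
A=\chi e^{-ib_\psi(t+U(x))},\qquad B=\chi e^{ib_\psi(t+U(x))}.
\]
Up to unimodular constants, $V$ and $W$ are $\int_0^re^{\pm zt}\chi\,dt$. They have bounded norms, and $|\mathcal B_f(V,W)|\geqslant c$ because $z$ and $f$ are small. The other terms of \eqref{eq:laplace} are bounded, since $|b_\psi|\geqslant c$ by \eqref{eq:size}.
\end{proof}

\subsection{The nonintegrable case}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $B''$ denotes the second derivative of $B$ along the flow, then
\[
\widehat\rho_{A,B}(s)=s^{-1}\rho_{A,B}(0)+s^{-2}\rho_{A,B}'(0)+s^{-2}\widehat\rho_{A,B''}(s).
\]
So, if the transforms of all regular observables are holomorphic and bounded on $\{\Re s\geqslant-\gamma'\}$, a shift of contour gives $\gamma\geqslant\gamma'$. The bound involves only the Lipschitz norms of $A$, $B$ and two derivatives of $B$, so smoothing gives exponential decay for H\"older observables too. Conversely, a pole at $s$ implies $\gamma\leqslant-\Re s$.

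Suppose first that $\vep$ is bounded below. The case $\psi=0$ above covers a fixed disc around $0$. The rest of a fixed strip is covered by \eqref{eq:high}, with a fixed small $\delta$. Hence $\gamma\geqslant c$. The data $(h_e,r_e,p_e)$ range over a compact set for slightly weaker norms, on which $\vep$ and $Q$ are continuous. As $Q$ is positive definite, $\cD\asymp1$.

Now let $\vep>0$ be small, and put $\tau=\vep^{\kappa+4\eta}$. For $\delta=\vep$ and $\vep^{1-\eta}|b|\geqslant\frac12$ we have $\Pi\geqslant\frac14\vep^{\kappa+3\eta}\gg\tau$. Thus \eqref{eq:high} and Proposition~\ref{prop:low} give
\begin{equation}\label{eq:gamma}
\min\{4\tau,\gamma_0\}\leqslant\gamma\leqslant\gamma_0,
\qquad\gamma_0=\inf\{-\Re s_\psi:\psi\neq0\text{ coherent}\}.
\end{equation}

We claim that every $\psi\in H_\Z$ satisfies
\begin{equation}\label{eq:var}
Q(\psi)\geqslant c\,b_\psi^2\,\vep^{2+\kappa+\eta}.
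\end{equation}
Let $b_\psi\neq0$ and $f=f_\psi/b_\psi$. We may assume $\sigma(f)\leqslant\vep$, and then $\|f\|_\vartheta$ is small by \eqref{eq:fpsi}. The operator $\cL_{if}$ is conjugate to one of the form $\cL_{-ir+ia'}$. Proposition~\ref{prop:high} with $s=i$ gives $\Re P(if)\leqslant-\vep^{2+\kappa+\eta}$. Lemma~\ref{lem:pressure} then gives $\sigma(f)^2\geqslant\vep^{2+\kappa+\eta}$, which is \eqref{eq:var}.

By \eqref{eq:var}, every $\psi$ with $2\pi^2Q(\psi)\leqslant2\tau$ is coherent. So if $\cD\leqslant2\tau$, then \eqref{eq:gamma} gives $\gamma=\gamma_0=\cD+O(\cD^{1+c})$. If $\cD>2\tau$, it gives $\gamma>\tau$. This proves (2), with $4\eta$ in place of $\eta$. By \eqref{eq:size} and \eqref{eq:var} we have $\cD\geqslant c\vep^{2+\kappa+\eta}$, and the lower bound for $\gamma$ follows from the same alternative.

For the upper bounds, note that $|a|\asymp1$. Minkowski's theorem gives $\psi\in H_\Z\setminus\{0\}$ and $t\in\R$ with
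\[
|t|\leqslant C\vep^{-1+1/m},\qquad|\psi-ta|\leqslant C\vep^{1/m}.
\]
Then $|\bar\psi-t\bar r|+\sigma(\psi-tr)\leqslant C\vep^{1/m-\eta/2}$. Hence $Q(\psi)\leqslant C\vep^{2/m-\eta}$, and $\psi$ is coherent if $\eta<1/m$. With \eqref{eq:gamma}, this completes (1).

Finally, if $k>md/2$, then $\kappa=d/k<2/m$. So (3) follows from (1) and (2), applied with $\kappa+2\eta<2/m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We have $Q(\mathbf 1)=\sigma(r)^2/\bar r^3$, so $\sigma(r)\to0$ forces $\cD\to0$ and $\vep\to0$. Cut the circle at a fixed point, and number the branches from left to right. Evaluating \eqref{eq:gauge} at $h_j(1)=h_{j+1}(0)$ gives $a_{j+1}-a_j=U(1)-U(0)+O(\vep)$. The first and last $a_j$ both equal $r(0)+O(\vep)$. Hence $a$ is within $O(\vep)$ of $\R\mathbf 1$, and $Q(\mathbf 1)\leqslant C\vep^{2-\eta}$. If $\vep=0$, both sides of the formula vanish. Otherwise \eqref{eq:main} applies, since $\kappa<2$. A minimizer of $Q$ is coherent, so by \eqref{eq:fpsi} it is close to $\R\mathbf 1$. It is therefore $\pm\mathbf 1$.
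\end{proof}

\subsection{The integrable case}
The link between Diophantine approximation and mixing for locally constant roofs goes back to \cite{Do2,Po,Ru}. Proposition~\ref{prop:low} gives the exact exponent.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
As $\vep=0$, Proposition~\ref{prop:low} covers a whole vertical strip, and $Q(\psi)\asymp\dist(\psi,\R a)^2$. The poles $s_\psi$ approach the imaginary axis, so $\gamma=0$.

Let $0<\nu'<\nu$, and take a large $\psi$ with $q:=Q(\psi)\leqslant C|\psi|^{-2\nu'}$. The observables of Proposition~\ref{prop:low}(2) satisfy $|\widehat\rho_{A,B}(ib_\psi+q)|\geqslant c/q$ and $|\rho_{A,B}|\leqslant2$. So $|\rho_{A,B}(t)|\geqslant c$ for some $t\geqslant c/q$. The product of their $C^\beta$ norms is at most $C|\psi|^{2\beta}\leqslant Ct^{\beta/\nu'}$. This gives the lower bound.

For the upper bound let $\nu<\nu'<\infty$, and let $A,B$ have mean zero and $C^\beta$ norm at most $1$. Write $\rho_{A,B}$ as the Fourier transform of its spectral measure. Since $\|A\circ\Phi_t-A\|_2\leqslant C|t|^\beta$, and likewise for $B$, this measure has total variation $O(K^{-2\beta})$ on $\{|b|\geqslant K\}$. Its density is $\frac1{2\pi}(\widehat\rho_{A,B}(ib)+\widehat\rho_{B,A}(-ib))$. The poles of height at most $3K$ lie at distance at least $cK^{-2\nu'}$ from the axis. By Cauchy's estimates, the $j$-th derivative of the density is $O(K^{2+2\nu'(j+1)})$ on $[-2K,2K]$. Inserting a smooth cutoff and integrating by parts $j$ times, we get
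\[
|\rho_{A,B}(t)|\leqslant CK^{-2\beta}+C_jK^{3+2\nu'}(K^{2\nu'}/t)^j .
\]
Take $K=t^{1/(2\nu'')}$ with $\nu''>\nu'$, and then $j$ large. The right side is $O(t^{-\beta/\nu''})$.
\end{proof}

\section{Smooth attractors in dimension three}\label{sec:three}

The family of Theorem~\ref{thm:B} is a bounded family of class $C^{1+\alpha_0}$ for some $\alpha_0>0$, by structural stability and the domination assumption (see \cite{ABV}). We show that its temporal distances satisfy the same interpolation inequality as smooth functions.

\begin{proposition}\label{prop:tame}
There is $\alpha>0$ such that $\|\Delta_{\om\om'}\|_{C^{1+\alpha}}\leqslant C_\beta\,\vep^{1-\beta}$ for every $\beta\in(0,1)$.
\end{proposition}

This implies Theorem~\ref{thm:B}. Indeed, in the proof of Lemma~\ref{lem:spread} with $\delta=\vep$, apply Lemma~\ref{lem:remez} with $k=1+\alpha$ to $\Delta_{\om\om'}/\vep^{1-\beta}$ and the frequency $b\vep^{1-\beta}$. The factor $\delta_1^\kappa$ becomes $(\delta_1/\vep^{1-\beta})^\kappa\geqslant c\vep^{C\beta}$. So that lemma holds with $\kappa=0$ when $\delta=\vep$. The exponent $\kappa$ enters the later arguments only through that lemma, and $0<2/m$.

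To prove the proposition we may assume that $\vep$ is small and positive. Project the rectangles along the flow onto smooth cross-sections, identified with plane discs. Call the images $\cR_i$, let $y(z)$ be the projection of $\varpi z$, and write $\varpi z=\Phi_{u_0(y(z))}y(z)$. The transition map $F_e$ and the transition time $\tau_e$ are uniformly smooth near the subrectangle $\cR_e$. With $u=u_0-U$, equation \eqref{eq:gauge} becomes
\begin{equation}\label{eq:smooth}
\tau_e+u\circ F_e-u-a_e=O(\vep)\qquad\text{on }\cR_e .
\end{equation}
The strong leaves are uniformly smooth. Hence $u$ agrees with a uniformly smooth function on each stable curve. On the unstable curve of $\om$ it is within $\vep$ of the uniformly smooth function $u_0-R_\om$. The next lemma is an approximate form of Journ\'e's lemma \cite{Jo}, which was extended to Cantor sets in \cite{NT}. As there, the proof uses interpolation on grids.

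\begin{lemma}\label{lem:journe}
Let $K\geqslant4$ be an integer and $\ell=\vep^{1/(K+1)}$. There is a function $\tilde u$, bounded in $C^K$ on the $c\ell$-neighbourhood of each $\cR_i$, with $|u-\tilde u|\leqslant C\ell^K$ on $\cR_i$.
\end{lemma}

\begin{proof}
Fix $y\in\cR_i$, and let $\cR(t)$ be the subrectangle spanned by the $t$-neighbourhoods of $y$ in the two sides through $y$. Rescale it affinely to unit size, sending the invariant directions at $y$ to the axes. As $t\to0$, its curves become uniformly close to horizontal and vertical lines. The unstable side is an interval, and the stable side is uniformly perfect by bounded distortion. So the rescaled rectangle contains a grid of $K+1$ uniformly separated curves in each direction. Lagrange interpolation on this grid gives two facts.
\begin{itemize}
\item[(a)] A polynomial of degree at most $K$ which is bounded by $M$ on $\cR(t)$ has $j$-th derivatives $O(Mt^{-j})$ within distance $O(t)$ of $y$. The same holds for $\cR_e$ in place of $\cR_i$.
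\item[(b)] Let a function on the rescaled rectangle be bounded by $1$, and within $o(1)$ of a polynomial of degree at most $K$ along every curve. Then it is within $o(1)$ of a polynomial with bounded coefficients and degree at most $K$ in each variable.
\end{itemize}
For (b), subtract the interpolating polynomial. The difference is $o(1)$ at the grid points, hence on the horizontal grid curves, hence on every vertical curve.

Let $t_j=t_0\theta^j$ and $M=(1+\|u\|_\infty)t_0^{-K-1/2}$. Starting with $q_0=0$, we construct polynomials $q_j$ of degree at most $K$, with coefficients $O(M)$, such that
\[
|u-q_j|\leqslant Mt_j^{K+1/2}\quad\text{on }\cR(t_j).
\]
Suppose $t_j\geqslant\ell$, so that $\vep\leqslant t_j^{K+1}$. By Taylor's formula, the rescaling of $(u-q_j)/(Mt_j^{K+1/2})$ is within $Ct_0^{1/2}$ of a polynomial along every curve. Apply (b), and discard the monomials of total degree above $K$. On $\cR(t_{j+1})$ the error is at most $C\theta^{K+1}+o(1)$. This is less than $\theta^{K+1/2}$ if $\theta$ and then $t_0$ are small. Scaling back defines $q_{j+1}-q_j$. Its coefficients are $O(Mt_j^{1/2})$, which is summable, so the induction continues.

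We obtain a polynomial $q^y$ with bounded coefficients and $|u-q^y|\leqslant C\ell^K$ on $\cR_i\cap B(y,\ell)$. By (a), if $|y-y'|\leqslant\ell/2$, then $q^y-q^{y'}$ has $j$-th derivatives $O(\ell^{K-j})$ near $y$. Glue these polynomials with a partition of unity at scale $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
The function $\tilde g=\tau_e+\tilde u\circ F_e-\tilde u-a_e$ is bounded in $C^K$ on the $c\ell$-neighbourhood of $\cR_e$. By \eqref{eq:smooth} it is $O(\ell^K)$ on $\cR_e$. By Taylor's formula and (a), its $j$-th derivatives are $O(\ell^{K-j})$ on that neighbourhood. After a cutoff at scale $\ell$, which does not change it on $\cR_e$, we have $\|\tilde g\|_{C^3}\leqslant N:=C\ell^{K-3}$.

On the two-sided shift, $\tilde g$ is cohomologous to $r-a$. Therefore
\[
\Delta_{\om\om'}(x)=\sum_{n\in\Z}\big(D_n(x)-D_n(0)\big),
\qquad D_n(x)=\tilde g(T^n(\om,x))-\tilde g(T^n(\om',x)).
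\]
Indeed, this sum vanishes for coboundaries and for $a$, and for $r$ it is the definition of $\Delta_{\om\om'}$. The curves $x\mapsto y(\om,x)$ are bounded in $C^{1+\alpha_0}$. So the terms with $n<0$ add up to a function of $C^{1+\alpha_0}$ norm $O(N)$.

By domination, the curves $y(\om v,\cdot)$ and $y(\om'v,\cdot)$ are at distance $O(|I_v|^{1+\alpha_1})$ for some $\alpha_1>0$. The same bound holds in $C^1$. This is because the unstable line field of a smooth surface map is Lipschitz \cite[Appendix~1]{PT}, and the derivative of the stable holonomy is the product of the ratios of the unstable derivatives along the two forward orbits. By interpolation, the two curves are $O(|I_v|^{1+2\alpha})$-close in $C^{1+\alpha}$ for a small $\alpha>0$. Thus, for $|v|=n\geqslant0$,
\[
|D_n|\leqslant CN|I_v|^{1+2\alpha}\ \text{ on }[v],\qquad\|D_n\|_{C^{1+\alpha}(I_v)}\leqslant CN|I_v|^\alpha .
\]
Given a cylinder $v$, use the second bound for $0\leqslant n<|v|$ and the first for $n\geqslant|v|$. It follows that $\Delta_{\om\om'}$ is within $CN|I_v|^{1+\alpha}$ of an affine function on $I_v$. Along nested cylinders the slopes of these functions converge to $\Delta'_{\om\om'}$, with increments $O(N|I_v|^\alpha)$. So $\Delta'_{\om\om'}$ varies by $O(N|I_v|^\alpha)$ on $I_v$. This derivative is continuous, and every interval is covered by boundedly many cylinders of comparable length. Hence $\|\Delta_{\om\om'}\|_{C^{1+\alpha}}\leqslant C(N+\vep)$. Since $N=C\vep^{(K-3)/(K+1)}$, it remains to take $K$ large.
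\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Mixing attractors which are jointly integrable}
We tilt a cross-section in an irrational cohomological direction, in the spirit of \cite{Fr}.

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Apply Smale's DA construction to a hyperbolic automorphism of $\mathbb T^2$ at four fixed points, as in \cite[Section~17.2]{KH}. The result is a $C^\infty$ Axiom A diffeomorphism $f$ whose nonwandering set consists of four sources and a topologically mixing attractor $\Lambda_0$. The stable foliation of $\Lambda_0$ is linear, and its basin $O$ is the complement of the sources.

A small loop around a source gives a nonzero class in $H_1(O;\mathbb Q)$ fixed by $f$. So $f$ also fixes a nonzero class in $H^1(O;\Z)$. That is, there are smooth maps $\Theta:O\to\R/\Z$, not null-homotopic, and $\zeta:O\to\R$ with
\[
\Theta\circ f-\Theta=\zeta\pmod1 .
\]
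For a small irrational $\xi$, suspend $f$ under a smooth positive roof equal to $1+\xi\zeta$ near $\Lambda_0$. Near the attractor, the gluing $(y,t)\mapsto(fy,t-1-\xi\zeta(y))$ preserves the closed form $dt+\xi\,d\Theta$. This form is invariant and equals $1$ on the vector field, so the leaves of its kernel contain both strong foliations. Thus the attractor is jointly integrable. Its strong stable foliation is the transverse intersection of two $C^\infty$ foliations, and is $C^\infty$.

An orbit of $f|_{\Lambda_0}$ of period $n$ has length $n+\xi j$, where $j=S_n\zeta\in\Z$. Suppose that $j/n$ is the same for all orbits. By Liv\v sic's theorem, $\zeta-(u\circ f-u)$ is constant on $\Lambda_0$ for a continuous $u$. Then $e^{2\pi i(\Theta-u)}$ is a continuous eigenfunction of a topologically mixing map, so it is constant. Hence $\Theta$ has a real lift on $\Lambda_0$, and therefore on a neighbourhood of $\Lambda_0$. Every loop in $O$ is eventually mapped into this neighbourhood, and the class of $\Theta$ is invariant. So $\Theta$ is null-homotopic, a contradiction.

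The periods thus generate a subgroup of $\Z+\xi\Z$ of rank two. Hence $a=\psi_1+\xi\psi_2$ with independent $\psi_1,\psi_2\in H_\Z$, and the attractor is topologically mixing. Lattice points close to $\R a$ lie in the plane of $\psi_1$ and $\psi_2$. So $\nu$ is the supremum of the $\nu'$ with $\dist(q\xi,\Z)\leqslant q^{-\nu'}$ for infinitely many integers $q\geqslant1$. This takes every value in $[1,\infty]$ as $\xi$ varies. Apply Theorem~\ref{thm:D}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Take one vertex and the branches $h_e(x)=(x+e)/m$, $0\leqslant e<m$. Let $\mu$ be the Bernoulli measure with $p_0=m^{-d}$ and equal weights on the other digits. Let $\ell=m^{-n-1}$, and let $\Xi$ be a nonconstant smooth function on $\R$ which is constant on each side of $[0,1]$. Put
\[
r_1(x)=a_1+\ell^k\,\Xi\Big(\frac{x-1/m}\ell\Big),\qquad r_e=a_e\ \text{ for }e\neq1,
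\]
with constants $a_e\asymp1$. This is a bounded family with $c\ell^k\leqslant\vep\leqslant C\ell^{k-1}$, and $r$ is locally constant outside $W=[110^n]$. We have $\mu(W)\asymp\ell^d$. The word $110^n$ cannot overlap itself. So, by summing covariances, $\sigma(f)^2\leqslant C\ell^d$ for every bounded $f$ supported on $W$ and uniformly Lipschitz in $T^{n+2}x$.

For (1), let $a_e=1$ and let $\Xi$ be supported in $[0,1]$. Then
\[
\cD\leqslant2\pi^2Q(\mathbf 1)\leqslant C\ell^{2k+d}\leqslant C\vep^{2+\kappa},
\]
and Theorem~\ref{thm:A}(2) gives the same bound for $\gamma$.

For (2), let $\Xi$ increase from $0$ to $1$. Fix a positive vector $a^*$ spanning a badly approximable line, so that $|\psi-ta^*|\geqslant c(1+|t|)^{-1/(m-1)}$ for $\psi\in\Z^m\setminus\{0\}$ and $t\in\R$. Choose $a\in\ell^k\Z^m$ with $|a-a^*|\leqslant C\ell^k$. Outside $W$, the function $(r-a)/\ell^k$ is the indicator of $\{x_0=1,\ x_1\neq0\}$. The orbits $0^\infty$, $1^\infty$ and $(01)^\infty$ show that this indicator is not cohomologous to an element of $\R^E$. Hence $\sigma(\psi-tr)\geqslant c|t|\ell^k$ for large $n$. Taking $t=\bar\psi/\bar r$ and using \eqref{eq:norm}, we get
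\[
Q(\psi)^{1/2}\geqslant c\,(|\psi-ta^*|+|t|\ell^k)\geqslant c\,\ell^{k/m}.
\]
Thus $\cD\geqslant c\ell^{2k/m}$.

Now let $b=2\pi\ell^{-k}$. Then $e^{-ibr}$ has uniformly bounded variation and equals $1$ outside $W$. For small $z$, the operators $\cL_{-(ib+z)r}$ satisfy a uniform Lasota--Yorke inequality for the pair $(BV,L^1(\mu))$. As maps from $BV$ to $L^1(\mu)$, they differ from $\cL$ by $O(\ell^d+|z|)$. By the Keller--Liverani theorem \cite{KL}, they have a simple leading eigenvalue and a uniform spectral gap. The normalized eigenfunction $u_z$ is bounded in $BV$, and the eigenprojection converges to that of $\cL$ from $BV$ to $L^1(\mu)$ as $(\ell,z)\to0$. The eigenvalue is holomorphic in $z$ and equals
\[
\int e^{-(ib+z)r}u_z\,d\mu=1-z(\bar r+o(1))+O(\ell^d).
\]
By Rouch\'e's theorem it equals $1$ at some $z=O(\ell^d)$. Take $A=\chi(t)e^{-ibt}$ and $B=\chi(t)e^{ibt}$, where $\chi\geqslant0$ is a fixed bump function supported in $(0,\inf r)$. Then $A_s$ and $B_{-s}$ are nonzero constants near $s=ib$, so \eqref{eq:laplace} has a pole at $ib+z$. Therefore $\gamma\leqslant C\ell^d$, and $\gamma/\cD\leqslant C\ell^{d-2k/m}\to0$.
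\end{proof}

\end{document}
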